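\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Vaserstein contraction from a Harnack inequality]{Vaserstein contraction for Ruelle expanding semigroups from a Harnack inequality}
\author{Claude}
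\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 37D35, 37C30. Secondary: 37A25, 37H05}

\keywords{Ruelle operators, non-autonomous dynamical systems, semigroup actions, Harnack inequality, Vaserstein distance}

\begin{abstract}
We give a short proof of the theorem of Stadlbauer, Varandas and Zhang that quotients of Ruelle operators of an expanding semigroup on a Polish space contract the Vaserstein distance exponentially fast. The contraction is read off from a Harnack inequality, without couplings, a Doeblin--Fortet inequality or projective metrics. The original proof uses a multiplicity bound, which is automatic on compact, ultrametric and doubling spaces. We show by an example that on general spaces the theorem is false unless such a bound is included in the hypotheses, and we determine exactly when the contraction holds without it.
\end{abstract}

\maketitle

\tableofcontents

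\section{Introduction and statement of results}

Let $\{T_i\}$ be finitely many Ruelle expanding maps of a complete separable metric space $X$, each equipped with a H\"older potential $\varphi_i$. Every finite word $v$ in the indices determines a Ruelle operator $L_v$. Since these operators need not share an eigenfunction, Stadlbauer, Varandas and Zhang \cite{SVZ} work with the quotients
\[ \bbP_u^v(f)=\frac{L_v(f\cdot L_u(\one))}{L_{uv}(\one)}. \]
Their principal result, \cite[Theorem A]{SVZ}, says that the quotients contract at an exponential rate which is uniform in $u$ and $v$. Their quenched and annealed theorems and their invariance principle are derived from it. The purpose of this note is to give a simpler proof of this result.

\smallskip
The proof in \cite{SVZ} follows a scheme of Hairer and Mattingly \cite{HM}, which was adapted to Ruelle operators in \cite{BS,KLS,St}. It consists of a Doeblin--Fortet inequality for close points, a comparison of the values of $L_v(\one)$, the construction of a coupling for distant points, and an optimal transport argument.

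Two other methods are in common use for results of this type. Both start from an invariant cone of functions with H\"older logarithm and from a Harnack inequality, that is, a bound on $\sup L_v(g)/\inf L_v(g)$ for $g$ in the cone. The first goes on to estimate a diameter in Hilbert's projective metric, applies Birkhoff's theorem \cite{Bi,Li}, and translates the result back into a norm. Climenhaga and Hemenway \cite{CH} treat sequences of maps of compact spaces in this way. The second repeatedly subtracts a fixed portion of the function and checks that the remainder lies in the cone. It goes back to \cite{Bo,Zw}, and a particularly short version for full branch maps is due to Korepanov, Kosloff and Melbourne \cite{KKM}. Our observation is that neither continuation is needed: the two preliminary estimates already contain the contraction.

\smallskip
We now state the results, leaving the definitions to Sections~\ref{sec:semigroups} and~\ref{sec:harnack}. The symbols $\overline W$ and $\overline D$ denote the Vaserstein distance and the Lipschitz constant for the truncated metric $d^\ast=\min\{1,\Delta d^\alpha\}$, with the same constant $\Delta$ as in \cite{SVZ} (cf.\ \eqref{eq:constants}).

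\begin{maintheorem}\label{thm:A}
Let $\cS$ be a jointly topologically mixing Ruelle expanding semigroup which is finitely aperiodic with bounded multiplicity, and let the potentials $\varphi_i$ be $\alpha$-H\"older and summable. Then, for some $k_0\in\bbN$ and $s\in(0,1)$, the estimates
\begin{align*}
\overline W({\bbP_u^v}^\ast(\nu_1),{\bbP_u^v}^\ast(\nu_2))&\le s^{|v|}\,\overline W(\nu_1,\nu_2),\\
\overline D(\bbP_u^v(f))&\le s^{|v|}\,\overline D(f)
\end{align*}
hold for all finite words $u,v$ with $|v|\ge k_0$, all Borel probability measures $\nu_1,\nu_2$ on $X$ and all $f:X\to\bbR$ with $\overline D(f)<\infty$.
\end{maintheorem}

The idea is to add a constant to a function $f$ with $\overline D(f)\le1$ so that it takes values in $[\eps,1+\eps]$, where $\eps$ is \emph{small}. The H\"older constant of $\log f$ may then be large, but a long word erases it. So the numerator and the denominator of $F=\bbP_u^v(f)$ satisfy the Harnack inequality with a constant $C$ that does not depend on $\eps$. For $\eps=C^{-2}$ this gives
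\[ F(x)-F(y)=F(x)\Bigl(1-\frac{F(y)}{F(x)}\Bigr)\le(1+\eps)(1-\eps)<1, \]
and for close points the same identity supplies the factor $d^\ast(x,y)$.

\smallskip
The words ``with bounded multiplicity'' do not occur in \cite[Theorem A]{SVZ}. (All references to \cite{SVZ} are to the arXiv version.) They name a counting property that is asserted and used, with multiplicity one, in the proof of \cite[Lemma 3.3]{SVZ}. It is automatic for compact spaces, for shifts of countable type with their usual metrics and for closed subsets of Euclidean space (Remark~\ref{rem:multiplicity}). In general it does not follow from the definitions as printed, and it cannot simply be dropped.

\begin{maintheorem}\label{thm:B}
Assume the hypotheses of Theorem~\ref{thm:A} except for bounded multiplicity. Then its conclusion holds if and only if
\begin{equation}\label{eq:comparable}
\sup_{v}\ \sup_{x,y\in X}\ \frac{L_v(\one)(x)}{L_v(\one)(y)}<\infty.
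\end{equation}
Moreover, there is an example with a single map in which these hypotheses hold and \eqref{eq:comparable} fails.
\end{maintheorem}

Thus Theorem~\ref{thm:A} contains what the argument in \cite{SVZ} establishes, and Theorem~\ref{thm:B} covers every remaining case in which the literal statement is true. Theorem~\ref{thm:B} is proved in Section~\ref{sec:multiplicity} and plays no part in the proof of Theorem~\ref{thm:A}. That proof consists of Lemmas~\ref{lem:cone} and~\ref{lem:harnack} and the computation in Section~\ref{sec:contraction}. The only result it quotes is Kantorovich's duality.

\smallskip
Several ingredients are borrowed. Lemma~\ref{lem:cone} is classical, and for compact spaces so is Lemma~\ref{lem:harnack}; both can be found in \cite[Section 3]{CH}. The choice of preimages in Lemma~\ref{lem:harnack} is taken from \cite[Lemma 3.3]{SVZ}, which treats $g=\one$. Making this choice for all $g$ in the cone is what allows us to dispense with the coupling. Adding a constant in order to pass from $f$ to $\log f$ is standard, although the constant is usually taken large (see \cite{CH,KKM}). Deriving decay of oscillation from a Harnack inequality is familiar from Moser's work \cite{Mo}, and Harnack inequalities in which the regularity of $\log f$ is forgotten over time appear in stochastic analysis \cite{BWY,Xu}.

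\section{Ruelle expanding semigroups and finite aperiodicity}\label{sec:semigroups}

Up to Definition~\ref{def:aperiodic}, the setting is that of \cite{SVZ}. Let $(X,d)$ be a complete separable metric space with open balls $B_r(x)$. Let $\cW$ be a finite alphabet and let $\cS$ be the semigroup generated by continuous surjections $T_i:X\to X$, $i\in\cW$. For a word $v=i_1\ldots i_k$ of length $|v|=k$, put
\[ T_v:=T_{i_k}\circ\cdots\circ T_{i_1},\qquad d_v(x,y):=\max_{0\le j<k}d(T_{i_1\ldots i_j}(x),T_{i_1\ldots i_j}(y)). \]
The empty word $\emptyset$ corresponds to the identity map.

\begin{definition}\label{def:expanding}
We call $\cS$ \emph{Ruelle expanding}, with constants $a>0$ and $\lambda\in(0,1)$, if the following holds for each $i\in\cW$. Whenever $d(x,y)<a$ and $T_i(\tilde x)=x$, the ball $B_a(\tilde x)$ contains exactly one point $\tilde y$ with $T_i(\tilde y)=y$, and $d(\tilde x,\tilde y)\le\lambda d(x,y)$.
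\end{definition}

\begin{definition}
We call $\cS$ \emph{jointly topologically mixing} if, given non-empty open sets $U$ and $V$, the set $T_w^{-1}(U)$ meets $V$ for all sufficiently long words $w$.
\end{definition}

\begin{definition}\label{def:aperiodic}
We call $\cS$ \emph{finitely aperiodic} if there are $n\in\bbN$, $r>0$ and a finite set $K\subset X$ such that, for each $w\in\cW^n$ and $x\in X$,
\begin{enumerate}[label=(\roman*)]
\item some point $\pi_w(x)\in T_w^{-1}(K)$ satisfies $d_w(x,\pi_w(x))<a$,
\item some $x^\ast\in T_w^{-1}(x)$ and $\eta\in K$ satisfy $d(x^\ast,\eta)<a$ and $d_w(x^\ast,\eta)<r$.
\end{enumerate}
\end{definition}

We say that the \emph{multiplicity is bounded} if, for some $M\in\bbN$, these choices can be made so that each $\pi_w$ is at most $M$-to-one on each fibre $T_w^{-1}(z)$.

\begin{remark}\label{rem:multiplicity}
Suppose that in (i) one also has $d(T_w(x),T_w(\pi_w(x)))<a$. By the uniqueness in Definition~\ref{def:expanding}, $x$ is then determined by $T_w(x)$ and $\pi_w(x)$, so $M=1$. This is the argument in the proof of \cite[Lemma 3.3]{SVZ}; the difficulty is that $d_w$ does not control the last iterate. If $X$ is compact, one obtains (i), (ii) and this extra inequality by taking $n=1$, $r=a$ and any finite $K$ whose $a$-balls cover $X$.

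Alternatively, suppose that no ball of radius $a$ contains more than $M_0$ points of a fibre of a generator. Then any choice of $\pi_w$ works, with $M=M_0^n$. This applies to maps of bounded degree. Since distinct points of a fibre are at distance at least $a$, it also applies to all ultrametric spaces and all doubling spaces.
\end{remark}

From now on $\cS$ is Ruelle expanding, jointly topologically mixing and finitely aperiodic. We write $A\ll B$ or $B\gg A$ if $A\le cB$, where $c$ depends only on the maps, the potentials and the data above. In particular, $c$ is independent of the words, points and functions under consideration.

\section{A Harnack inequality for Ruelle operators}\label{sec:harnack}

Given potentials $\varphi_i:X\to\bbR$ and a word $v=i_1\ldots i_k$, set
\[ \varphi_v:=\sum_{j=1}^{k}\varphi_{i_j}\circ T_{i_1\ldots i_{j-1}},\qquad L_v(g)(x):=\sum_{T_v(y)=x}e^{\varphi_v(y)}g(y), \]
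so that $L_{uv}=L_v\circ L_u$. We assume throughout that the potentials are \emph{$\alpha$-H\"older}, with $\alpha\in(0,1]$, and \emph{summable}. This means that
\[ H:=\max_{i\in\cW}\ \sup_{x\ne y}\frac{|\varphi_i(x)-\varphi_i(y)|}{d(x,y)^\alpha}<\infty
\qquad\text{and}\qquad \max_{i\in\cW}\|L_i(\one)\|_\infty<\infty. \]
As in \cite{SVZ}, let
\begin{equation}\label{eq:constants}
\Delta:=\max\Bigl\{\frac{4H}{1-\lambda^\alpha},\,a^{-\alpha}\Bigr\},\qquad d^\ast(x,y):=\min\{1,\Delta\, d(x,y)^\alpha\}.
\end{equation}
For a bounded function $g:X\to(0,\infty)$, let $[g]\in[0,\infty]$ be the least constant such that
\[ |\log g(x)-\log g(y)|\le[g]\,d(x,y)^\alpha\quad\text{whenever } 0<d(x,y)<a. \]
Denote by $\cC$ the set of bounded positive functions with $[g]\le\Delta/4$. It contains $\one$, and it is invariant and absorbing in the following sense.

\begin{lemma}\label{lem:cone}
Each $L_v$ maps $\cC$ into itself. Moreover, for each $R>0$ there is $\ell\in\bbN$ such that $L_v(g)\in\cC$ whenever $|v|\ge\ell$ and $g$ is bounded and positive with $[g]\le R$.
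\end{lemma}

\begin{proof}
By summability and surjectivity, $L_i$ preserves boundedness and positivity. If $d(x,y)<a$, then Definition~\ref{def:expanding} gives a bijection $\tilde x\mapsto\tilde y$ from $T_i^{-1}(x)$ to $T_i^{-1}(y)$ with $d(\tilde x,\tilde y)\le\lambda d(x,y)$. Comparing the two sums term by term yields $[L_i(g)]\le\kappa([g]+H)$, where $\kappa:=\lambda^\alpha$. Since $H\le(1-\kappa)\Delta/4$, induction gives
\[ [L_v(g)]\le\kappa^{|v|}[g]+(1-\kappa^{|v|})\,\kappa\Delta/4 . \]
Both assertions follow, because $\kappa<1$.
\end{proof}

Mixing and finite aperiodicity enter the proof of Theorem~\ref{thm:A} only through the next lemma.

\begin{lemma}\label{lem:harnack}
If the multiplicity is bounded, then there are $N\in\bbN$ and $C\ge2$ such that
\[ \sup L_v(g)\le C\inf L_v(g)\qquad\text{for all } g\in\cC \text{ and } |v|\ge N. \]
\end{lemma}

\begin{proof}
We use two facts repeatedly. If $g\in\cC$ and $d(x,y)<a$, then $g(x)\ll g(y)$. If $|p|=n$, then $|\varphi_p(x)-\varphi_p(y)|\le nH\,d_p(x,y)^\alpha$.

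Let $g\in\cC$, $x\in X$ and $p\in\cW^n$. By (i) and the bound on the multiplicity,
\begin{equation}\label{eq:upper}
L_p(g)(x)\ll\sum_{T_p(y)=x}e^{\varphi_p(\pi_p(y))}g(\pi_p(y))\le M\sum_{\xi\in K}L_p(g)(\xi).
\end{equation}

As $K$ and $\cW$ are finite, mixing provides $m\in\bbN$ and a finite set $Z$ with the following property: for all $\xi,\eta\in K$ and $w\in\cW^m$, some $z\in Z$ satisfies $d(z,\xi)<a$ and $d(T_w(z),\eta)<a$. Let $g\in\cC$, $x\in X$, $\xi\in K$, $w\in\cW^m$ and $q\in\cW^n$. Take $x^\ast\in T_q^{-1}(x)$ and $\eta$ from (ii), and then take $z$ as above. The numbers $\varphi_q(\eta)$ and $\varphi_w(z)$ range over a finite set, and $L_w(g)\in\cC$. Hence
\begin{equation}\label{eq:lower}
\begin{aligned}
L_{wq}(g)(x)&\ge e^{\varphi_q(x^\ast)}L_w(g)(x^\ast)\gg L_w(g)(\eta)\\
&\gg L_w(g)(T_w(z))\ge e^{\varphi_w(z)}g(z)\gg g(\xi).
\end{aligned}
\end{equation}

Now let $|v|\ge N:=2n+m$ and write $v=v'pwq$ with $p,w,q$ as above. The function $h:=L_p(L_{v'}(g))$ lies in $\cC$, and $L_v(g)=L_{wq}(h)$. Summability, \eqref{eq:upper} and \eqref{eq:lower} give, in this order,
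\[ \sup L_{wq}(h)\ll\sup h\ll\max_K h\ll\inf L_{wq}(h). \qedhere \]
\end{proof}

\section{Contraction of the quotients}\label{sec:contraction}

The value $\bbP_u^v(f)(x)$ is an average of $f$ over $T_v^{-1}(x)$. So $\bbP_u^v$ is positive and fixes the constants, and its dual acts on Borel probability measures by $\int f\,d{\bbP_u^v}^\ast(\nu)=\int\bbP_u^v(f)\,d\nu$. From $L_{uv}=L_v\circ L_u$ one gets
\begin{equation}\label{eq:cocycle}
\bbP_u^{vw}=\bbP_{uv}^w\circ\bbP_u^v.
\end{equation}
Let
\[ \overline D(f):=\sup_{x\ne y}\frac{|f(x)-f(y)|}{d^\ast(x,y)}, \]
and let $\overline W(\nu_1,\nu_2)$ be the infimum of $\int d^\ast\,dP$ over the probability measures $P$ on $X\times X$ with marginals $\nu_1$ and $\nu_2$. Since $(X,d^\ast)$ is a bounded separable metric space, Kantorovich's duality \cite[Theorem 11.8.2]{Du} states that
\begin{equation}\label{eq:duality}
\overline W(\nu_1,\nu_2)=\sup\Bigl\{\int f\,d\nu_1-\int f\,d\nu_2:\ \overline D(f)\le1\Bigr\}.
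\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $N$ and $C$ from Lemma~\ref{lem:harnack} and put $\eps:=C^{-2}\le1/4$. Then take $\ell$ from Lemma~\ref{lem:cone} for $R=\Delta/\eps+\Delta/4$, and put $k_0:=\ell+N$.

\subsubsection*{(1) One block}
Let $|v|\ge k_0$ and $\overline D(f)\le1$. After adding a constant to $f$, we may assume that $\eps\le f\le1+\eps$. Then $[f]\le\Delta/\eps$, and so $[f\cdot L_u(\one)]\le R$. Apply Lemma~\ref{lem:cone} to the first $\ell$ letters of $v$, and both lemmas to the remaining ones. It follows that the numerator and the denominator of
\[ F:=\bbP_u^v(f)=\frac{L_v(f\cdot L_u(\one))}{L_v(L_u(\one))} \]
lie in $\cC$, and that each varies by a factor of at most $C$.

If $d^\ast(x,y)=1$, the second property gives $1-F(y)/F(x)\le1-\eps$. If $d^\ast(x,y)<1$, then $d(x,y)<a$, and the first property gives
\[ 1-\frac{F(y)}{F(x)}\le\log\frac{F(x)}{F(y)}\le\frac{\Delta}{2}\,d(x,y)^\alpha\le(1-\eps)\,d^\ast(x,y). \]
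Since $0<F\le1+\eps$, we obtain in both cases
\begin{equation}\label{eq:block}
F(x)-F(y)=F(x)\Bigl(1-\frac{F(y)}{F(x)}\Bigr)\le(1-\eps^2)\,d^\ast(x,y).
\end{equation}
By homogeneity, $\overline D(\bbP_u^v(f))\le(1-\eps^2)\overline D(f)$ whenever $\overline D(f)<\infty$.

\subsubsection*{(2) Iteration and duality}
A word $v$ with $|v|\ge k_0$ splits into $\lfloor|v|/k_0\rfloor\ge|v|/(2k_0)$ blocks of length at least $k_0$. By \eqref{eq:cocycle}, the estimate for $\overline D$ follows with $s:=(1-\eps^2)^{1/(2k_0)}$. For $\overline D(f)\le1$, this estimate and \eqref{eq:duality} give
\[ \int\bbP_u^v(f)\,d\nu_1-\int\bbP_u^v(f)\,d\nu_2\le s^{|v|}\,\overline W(\nu_1,\nu_2). \]
Taking the supremum over $f$ yields the estimate for $\overline W$.
\end{proof}

\section{Semigroups without a multiplicity bound}\label{sec:multiplicity}

In this section the multiplicity may be unbounded. Lemma~\ref{lem:cone} and the lower bound \eqref{eq:lower} remain valid, because their proofs do not use (i). The following proposition and example together prove Theorem~\ref{thm:B}.

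\begin{proposition}\label{prop:criterion}
The conclusion of Theorem~\ref{thm:A} is equivalent to \eqref{eq:comparable}.
\end{proposition}

\begin{proof}
Assume \eqref{eq:comparable}. In Section~\ref{sec:contraction}, Lemma~\ref{lem:harnack} served only to prove \eqref{eq:block} when $d^\ast(x,y)=1$, so it suffices to redo this case. Fix $\xi\in K$. If $|w|=m+n$, and if $t$ is a word and $G$ a function with $G\cdot L_t(\one)\in\cC$, then \eqref{eq:lower}, summability and \eqref{eq:comparable} give
\[ \bbP_t^w(G)\gg\frac{G(\xi)\,L_t(\one)(\xi)}{\sup L_t(\one)}\gg G(\xi). \]
Choose $\eps\in(0,1/4]$ so that this reads $\bbP_t^w(G)\ge4\eps\,G(\xi)$. Define $R$ and $\ell$ from $\eps$ as before, and put $k_0:=\ell+m+n$.

Let $\overline D(f)\le1$ and $\eps\le f\le1+\eps$, and let $v=v'w$ with $|v'|\ge\ell$ and $|w|=m+n$. By Lemma~\ref{lem:cone}, the above applies to $t=uv'$ and $G=\bbP_u^{v'}(f)$. Replacing $f$ by $1+2\eps-f$ if necessary, we may assume that $G(\xi)\ge1/2$. Then $2\eps\le\bbP_u^v(f)\le1+\eps$, which gives \eqref{eq:block} for $d^\ast(x,y)=1$.

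Conversely, assume the conclusion of Theorem~\ref{thm:A}. The function $g_i:=L_i(\one)$ lies in $\cC$, so $\overline D(g_i)<\infty$. It is bounded away from $0$, since for $|t|=m+n-1$ we have $1\ll L_{ti}(\one)\ll g_i$ by \eqref{eq:lower} and summability. For any word $w$, the function
\[ L_{iw}(\one)/L_w(\one)=\bbP_\emptyset^w(g_i) \]
takes values between $\inf g_i$ and $\sup g_i$, and its oscillation is $\ll s^{|w|}$. Hence the oscillation of its logarithm is also $\ll s^{|w|}$. Summing over the suffixes $iw$ of $v$ bounds the oscillation of $\log L_v(\one)$ uniformly in $v$, which is \eqref{eq:comparable}.
\end{proof}

The example is a shift without big images, carrying a metric for which (i) nevertheless holds.

\begin{example}
Consider the directed graph with vertices $0,1,2,\ldots$ and the following edges. For each $j\ge0$ there is one edge $e_j$ from $j$ to $0$. For each $j\ge1$ there is one edge from $0$ to $j$, and there are $2\cdot4^j-2^j$ loops at $j$. Let $T$ be the shift on the space $X$ of infinite edge paths $x=x_0x_1\ldots$, and write $j(\cdot)$ for the initial vertex of an edge or a path.

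Let $\chi$ be $0$ on the edges $e_j$ and $1$ on all other edges. For distinct edges put
\[ \rho(c,c'):=2|j(c)-j(c')|+\chi(c)+\chi(c'), \]
and put $\rho(c,c):=0$. This is a tree metric: the $e_j$ lie on a line at spacing $2$, and every other edge starting at $j$ is attached to $e_j$ at distance $1$. Finally, let
\[ \delta(x,y):=2^{-\inf\{k\ge0\,:\,x_k\ne y_k\}},\qquad d(x,y):=\max\{\rho(x_0,y_0),\delta(x,y)\}, \]
and $\varphi(x):=-j(x)\log4$.

Then $T$ generates a Ruelle expanding, jointly topologically mixing and finitely aperiodic semigroup, and $\varphi$ is Lipschitz and summable, but \eqref{eq:comparable} fails. By Proposition~\ref{prop:criterion}, so does the conclusion of Theorem~\ref{thm:A}.
\end{example}

\begin{proof}
We first check the hypotheses and then estimate the growth of $L^k(\one)$.

\subsubsection*{The hypotheses}
The metrics $d$ and $\delta$ agree whenever one of them is less than $1$. Hence $X$ is complete and separable, and $T$ is continuous. The graph is strongly connected and has a loop, so $T$ is surjective and topologically mixing.

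Take $a=2$ and $\lambda=1/2$. Two distinct edges satisfy $\rho(c,c')<2$ only if they start at the same vertex $j$ and one of them is $e_j$, and then $\rho(c,c')=1$. Thus $d(x,y)<2$ implies $j(x)=j(y)$ and $d(x,y)=\delta(x,y)$. In this case, for each preimage $cx$ of $x$, the path $cy$ is a preimage of $y$ with $d(cx,cy)=d(x,y)/2$. If another preimage $c'y$ lay in $B_2(cx)$, then $c$ and $c'$ would be distinct edges with the same endpoints, one of them being some $e_j$. This is impossible, because $e_j$ is the only edge from $j$ to $0$. So $T$ is Ruelle expanding.

For finite aperiodicity take $n=1$, $r=2$ and $K=\{\xi\}$, where $\xi=e_0e_0\ldots$. Here $d_w=d$. Condition (i) holds since $d(x,e_{j(x)}\xi)\le1$. Condition (ii) holds since $d(cx,\xi)\le1$ for the edge $c$ from $0$ to $j(x)$.

The potential is Lipschitz because $2|j(x)-j(y)|\le d(x,y)$. The Ruelle operator $L$ acts on non-negative functions of the initial vertex by
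\[ L(g)(0)=\sum_{j\ge0}4^{-j}g(j),\qquad L(g)(j)=g(0)+(2-2^{-j})\,g(j)\quad(j\ge1). \]
In particular $L(\one)\le3$, so $\varphi$ is summable.

\subsubsection*{Failure of \eqref{eq:comparable}}
The function $h(j):=2^j$ satisfies $h\ge\one$ and $L(h)=2h$. Therefore $L^k(\one)(j)\le2^{k+j}$ for all $j$ and $k$. Suppose that $L^k(\one)(j)\le A\,L^k(\one)(0)$ for all $j$ and $k$, and fix $j\ge1$ with $2^j>A$. Then
\[ L^{k+1}(\one)(j)\ge\bigl(2-2^{-j}+A^{-1}\bigr)L^k(\one)(j) \]
for all $k$. The factor on the right exceeds $2$, which contradicts the bound $2^{k+j}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BWY} J.~Bao, F.-Y.~Wang and C.~Yuan, \emph{Asymptotic log-Harnack inequality and applications for stochastic systems of infinite memory}, Stochastic Process. Appl. \textbf{129} (2019), 4576--4596.

\bibitem{BS} M.~Bessa and M.~Stadlbauer, \emph{On the Lyapunov spectrum of relative transfer operators}, Stoch. Dyn. \textbf{16} (2016), 1650024.

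\bibitem{Bi} G.~Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem{Bo} R.~Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CH} V.~Climenhaga and G.~Hemenway, \emph{A nonstationary Ruelle--Perron--Frobenius theorem}, arXiv:2509.25467.

\bibitem{Du} R.~M.~Dudley, \emph{Real analysis and probability}, Cambridge University Press, 2002.

\bibitem{HM} M.~Hairer and J.~C.~Mattingly, \emph{Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations}, Ann. Probab. \textbf{36} (2008), 2050--2091.

\bibitem{KLS} B.~Kloeckner, A.~Lopes and M.~Stadlbauer, \emph{Contraction in the Wasserstein metric for some Markov chains, and applications to the dynamics of expanding maps}, Nonlinearity \textbf{28} (2015), 4117--4137.

\bibitem{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne, \emph{Explicit coupling argument for non-uniformly hyperbolic transformations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{149} (2019), 101--130.

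\bibitem{Li} C.~Liverani, \emph{Decay of correlations}, Ann. of Math. \textbf{142} (1995), 239--301.

\bibitem{Mo} J.~Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{St} M.~Stadlbauer, \emph{Coupling methods for random topological Markov chains}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 971--994.

\bibitem{SVZ} M.~Stadlbauer, P.~Varandas and X.~Zhang, \emph{Quenched and annealed equilibrium states for random Ruelle expanding maps and applications}, arXiv:2004.04763; journal version in Ergodic Theory Dynam. Systems \textbf{43} (2023).

\bibitem{Xu} L.~Xu, \emph{A modified log-Harnack inequality and asymptotically strong Feller property}, J. Evol. Equ. \textbf{11} (2011), 925--942.

\bibitem{Zw} R.~Zweim\"uller, \emph{Kuzmin, coupling, cones, and exponential mixing}, Forum Math. \textbf{16} (2004), 447--457.

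\end{thebibliography}

\end{document}
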